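\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\uh}{{\underline h}}
\newcommand{\HH}{\mathscr H_n^\sigma}
\newcommand{\PP}{\mathscr P_{\underline h}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Determinants and light leaves]{Determinants and light leaves\\ for quiver Hecke algebras}
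\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowman, Cox, Hazi and Michailidis showed that light leaves give cellular bases of certain
quasi-hereditary quotients of quiver Hecke algebras. We give a short proof directly from the
presentation. One family of light leaves spans, by an induction on a single integer. In a
seminormal representation all families are triangular, with diagonal entries of the same absolute
values, and so all are integral bases. We also correct the defining ideal in a boundary case.
\end{abstract}

\maketitle

Light leaves first appeared as bases for the morphisms between Bott--Samelson bimodules, in the
work of Libedinsky \cite{Lib} and Elias--Williamson \cite{EW}. Bowman, Cox, Hazi and Michailidis
\cite{BCHM} carried them over to the quiver Hecke algebras of Khovanov--Lauda and Rouquier
\cite{KL,Rou}, and their basis theorem underlies the isomorphism between the two settings found in
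\cite{BCH}. Here we prove that theorem without appeal to any earlier basis theorem.

Fix $e>2$, a charge $\sigma\in\ZZ^\ell$, and positive integers $\uh=(h_0,\dots,h_{\ell-1})$ with
\[
h_m\leq\sigma_{m+1}-\sigma_m\quad(0\leq m<\ell-1),\qquad h_{\ell-1}<e+\sigma_0-\sigma_{\ell-1}.
\]
Write $\PP(n)$ for the set of $\ell$-multipartitions of $n$ whose $m$th component has at most $h_m$
columns, and $\HH$ for the corresponding quotient of the cyclotomic quiver Hecke algebra
$\mathcal H_n^\sigma$ (Definition~\ref{quotient}). The remaining notation is explained in
Sections~\ref{sec1} and~\ref{sec2}.

\begin{thmA}[Light leaves bases, {\cite[Theorem A]{BCHM}}]
Choose a reduced path $Q_\la$ of each shape $\la\in\PP(n)$ and, for every path $S$ of shape $\la$, a
reduced path vector $\underline P_S$ ending in $Q_\la$. Then the elements
\[
c_{ST}=\Upsilon^S_{\underline P_S}\Upsilon_T^{\underline P_T}
\qquad(S,T\in\Path(\la),\ \la\in\PP(n))
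\]
form a graded cellular basis of $\HH$ over $\ZZ$, and hence over every commutative ring, for the
order $\succ$, the anti-involution $*$ and the degree function on paths. Over a field the algebra
is quasi-hereditary.
\end{thmA}

In \cite{BCHM} the quotient is taken by an explicit element $\mathsf y_\uh$. This gives our algebra
$\HH$ when all the inequalities $h_m\leq\sigma_{m+1}-\sigma_m$ are strict, and in particular in level
one. When one of them is an equality, $\mathsf y_\uh$ generates too small an ideal and the statement
as printed is false (Example~\ref{counter} and Remark~\ref{boundary}). Definition~\ref{quotient}
supplies the missing relations. Our Theorem~A covers all parameters, and it agrees with the printed
statement in every case in which the latter is true.

The proof in \cite{BCHM} has three stages. A nested induction over box configurations gives a
spanning set indexed by tableaux. Its independence is drawn from the Hu--Mathas basis \cite{HM1} and
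the presentation of Specht modules in \cite{KMR}. The light leaves are then reached through a
presentation of the standard modules, a branching rule, and repeated changes of basis. For one-column
multipartitions a tableaux basis was constructed earlier by Lobos and Ryom-Hansen \cite{LR}, using
the Brundan--Kleshchev isomorphism; another route goes through the cellular structures of \cite{Bow}.

From \cite{LR,BCHM} we keep the idea of filtering by the idempotents of row-reading tableaux and
pulling a strand back through one row. Numbering the boxes by integers, and looking only at a
lexicographically least surviving word (in the spirit of Kleshchev--Ram \cite{KR}), reduces this
stage to one short induction. The other two stages are replaced by a comparison of two determinants.
The seminormal representation in which we compute them, and the use of content products as leading
coefficients, come from the deformations of Hu--Mathas \cite{HM2} and Evseev--Mathas \cite{EM}; we
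verify everything we need. Triangularity of light leaves is familiar for Soergel bimodules
\cite{Lib,EW}, where related determinants were computed in \cite{RH}.

Section~\ref{sec1} defines $\HH$ and produces a spanning set. Section~\ref{sec2} computes the leading
terms of light leaves and proves Theorem~A. We do not revisit the application of Theorem~A to
Bott--Samelson truncations, which is \cite[Theorem B]{BCHM}.

\section{A tableaux spanning set for the quiver Hecke algebra}\label{sec1}

Let $I=\ZZ/e\ZZ$. Two residues are \emph{adjacent} if they differ by $\pm1$, and \emph{distant} if
they are neither equal nor adjacent. Congruences between integers are modulo $e$.

\begin{defn}[\cite{KL,Rou,BK}]
The ring $\mathcal H_n$ is generated by orthogonal idempotents $e_\bi$ ($\bi\in I^n$) with sum $1$,
\emph{dots} $y_1,\dots,y_n$ and \emph{crossings} $\psi_1,\dots,\psi_{n-1}$, subject to
\begin{gather}
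y_ke_\bi=e_\bi y_k,\qquad y_jy_k=y_ky_j,\qquad \psi_ke_\bi=e_{s_k\bi}\psi_k,\tag{R1}\\
\psi_ky_j=y_j\psi_k\quad(j\neq k,k+1),\qquad \psi_j\psi_k=\psi_k\psi_j\quad(|j-k|>1),\tag{R2}\\
(\psi_ky_{k+1}-y_k\psi_k)e_\bi=(y_{k+1}\psi_k-\psi_ky_k)e_\bi=\delta_{i_k,i_{k+1}}e_\bi,\tag{R3}\\
\psi_k^2e_\bi=\begin{cases}0&\text{if }i_{k+1}=i_k,\\
\pm(y_{k+1}-y_k)e_\bi&\text{if }i_{k+1}=i_k\pm1,\\ e_\bi&\text{otherwise,}\end{cases}\tag{R4}\\
(\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1})e_\bi=
\begin{cases}\pm e_\bi&\text{if }i_{k+2}=i_k,\ i_{k+1}=i_k\pm1,\\0&\text{otherwise.}\end{cases}\tag{R5}
\end{gather}
Dots have degree $2$. A crossing of equal, adjacent or distant residues has degree $-2$, $1$ or $0$
respectively. The anti-involution $*$ fixes the generators. The quotient $\mathcal H_n^\sigma$ is
defined by the \emph{cyclotomic relations} $y_1^{\#\{m\,\mid\,\sigma_m\equiv i_1\}}e_\bi=0$.
\end{defn}

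A \emph{monomial} is a product of dots and crossings followed by some $e_\bi$. The relations show
that, modulo monomials with fewer crossings, dots slide through crossings, the braid relations hold,
and $\psi_k^2=0$. This gives the usual \emph{straightening rule} (compare \cite{BKW}): modulo such
terms, a monomial is either zero or of the form $\psi_wy_1^{a_1}\cdots y_n^{a_n}e_\bi$, where
$\psi_w$ may be formed from any reduced expression of the underlying permutation $w$.

For a word $\bw$ in $I$, let $e_\bw$ be the sum of the $e_\bi$ such that $\bi$ begins with $\bw$; this
is zero if $\bw$ has more than $n$ letters. The \emph{last dot} of $\bw$ is $y_{|\bw|}e_\bw$. Suppose
that we pull some strands of $e_\bw$ across others, never crossing equal residues, and then pull them
back. The result factors through the idempotent of the rearranged word. By (R3) and (R4) it equals
$e_\bw$ times one factor $\pm(y_j-y_k)$ for each crossed pair of strands $j,k$ with adjacent residues.
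In particular, in any quotient, exchanging two neighbouring distant letters affects neither the
vanishing of $e_\bw$ nor the vanishing of the dot on a given strand.

\subsection{Boxes as integers}
Shifting all residues, we may assume $\sigma_0=0$. Write $[s,t]=\{s,s+1,\dots,t\}$ and put
\[
d=e-1,\qquad C=\bigsqcup_m\,[\sigma_m,\sigma_m+h_m-1]\subseteq[0,d-1].
\]
We identify the box in row $r$ and column $c\leq h_m$ of component $m$ with the integer
\[
p=\sigma_m+(c-1)+(r-1)d .
\]
Its residue $\sigma_m+c-r$ is then $p$ modulo $e$, and the box below it is $p+d$. A box is
\emph{inner} if $c>1$, in which case its left neighbour is $p-1$. Thus a finite set
$X\subset\ZZ_{\geq0}$ belongs to $\PP=\bigcup_n\PP(n)$ exactly when every $p\in X$ satisfies
\begin{itemize}
\item[(P1)] if $p<d$ then $p\in C$;
\item[(P2)] if $p\geq d$ then $p-d\in X$;
\item[(P3)] if $p$ is an inner box then $p-1\in X$.
\end{itemize}
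For distinct shapes of the same size, $\nu\succ\la$ means that the largest element of their symmetric
difference lies in $\la$. This total order is the reverse cylindric order of \cite{BCHM}.

A \emph{path}, or standard tableau, of shape $\la$ is a list $S=(b_1,\dots,b_n)$ of the boxes of $\la$
such that $\{b_1,\dots,b_k\}\in\PP$ for all $k$. Write $\Path(\la)$ for the set of these,
$S_{\leq k}=(b_1,\dots,b_k)$, and $T_\la$ for the increasing list. The \emph{word} of a list is its
sequence of residues. The word of a finite set $X\subset\ZZ_{\geq0}$ is that of its increasing list.
We let lists and sets stand for their words, as in $e_S$ and $e_X$, and we write $X_{<p}$,
$X_{\leq p}$, $X_{>p}$ for the evident subsets of $X$.

For $S,T\in\Path(\la)$ put $\Upsilon^S_T=\pm e_S\psi_we_T$, where $w$ rearranges $T$ into $S$. A
particular sign and reduced expression are fixed in \cite[\S2.3]{BCHM}. We allow any choice.

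\begin{eg}\label{running}
Let $e=5$, $\ell=1$ and $h_0=3$. The first three rows of boxes are $0,1,2$ and $4,5,6$ and $8,9,10$.
The partition $(3,2,2)$ is the set $\{0,1,2,4,5,8,9\}$, with word $(0,1,2,4,0,3,4)$.
\end{eg}

\subsection{The interval relations}

\begin{defn}\label{quotient}
Let $\HH$ be the quotient of $\mathcal H_n$ by the ideal generated by the elements
\[
r_{s,t}=\begin{cases}e_{[s,t]}&\text{if }[s,t]\notin\PP,\\
y_{t-s+1}e_{[s,t]}&\text{if }[s,t]\in\PP,\end{cases}\qquad 0\leq s\leq t\leq d,
\]
where $r_{s,t}=0$ if the interval has more than $n$ elements.
\end{defn}

The relations $r_{s,s}=0$ are the cyclotomic relations; in particular $y_1=0$. The $m$th summand of
the element $\mathsf y_\uh$ of \cite[\S1.2]{BCHM} is $e_{[\sigma_m,\sigma_m+h_m]}$, with a dot on its
last strand if $\sigma_m+h_m=\sigma_{m+1}$ or $h_m=d$. These are the cases in which the interval lies
in $\PP$, so $\mathsf y_\uh=\sum_mr_{\sigma_m,\sigma_m+h_m}$. The rest of this subsection compares the
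two quotients and is not used afterwards.

\begin{prop}\label{compare}
If $h_m<\sigma_{m+1}-\sigma_m$ for all $m<\ell-1$, then
$\HH=\mathcal H_n^\sigma/\mathcal H_n^\sigma\mathsf y_\uh\mathcal H_n^\sigma$.
\end{prop}

\begin{proof}
We show that each $r_{s,t}$ vanishes on the right. The summands of $\mathsf y_\uh$ vanish separately,
as their first residues differ. By the cyclotomic relations we may assume $s=\sigma_m<t$. If
$t\geq\sigma_m+h_m$, then $r_{s,t}$ is a multiple of the $m$th summand, which is an idempotent unless
$h_m=d$. Otherwise put $k=t-s+1$. Then $(y_k-y_{k-1})e_{[s,t]}=\psi_{k-1}^2e_{[s,t]}$ factors through
the word $(s,\dots,t-2,t,t-1)$. Here $t$ is distant from all earlier letters and $e_{(t)}=0$, so the
expression vanishes. Hence $r_{s,t}=0$ by induction on $t$.
\end{proof}

\begin{eg}\label{counter}
Let $e=4$, $\sigma=(0,1)$, $\uh=(1,1)$ and $n=3$, so that $\mathsf y_\uh=y_2e_{(0,1)}+e_{(1,2)}$. There
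is an $\mathcal H_3^\sigma$-module of rank one on which $e_{(0,1,2)}$ acts as $1$ and all other
generators act as $0$. It is killed by $\mathsf y_\uh$. No path has the word $(0,1,2)$, so it is also
killed by every $c_{ST}$. Hence the $c_{ST}$ do not span the quotient by $\mathsf y_\uh$.
\end{eg}

\begin{rmk}\label{boundary}
The same failure occurs for large $n$ whenever $h_m=\sigma_{m+1}-\sigma_m$. The induction in
Proposition~\ref{compare} shows that $\mathsf y_\uh$ then vanishes in the level one quotient
$\mathcal H_n^{(\sigma_m)}$. Over $\CC$ this has dimension $n!$ by \cite{BK}, whereas there are at most
$(h_0+\dots+h_{\ell-1})^{2n}$ pairs of paths. On the other hand, whenever the $c_{ST}$ do span the
quotient by $\mathsf y_\uh$, Theorem~A shows that its surjection onto $\HH$ is an isomorphism.
\end{rmk}

\subsection{Null words}
Fix a quotient ring of $\mathcal H_n$, and call a word $\bw$ \emph{null} if $e_\bw=0$ there. A word
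with a null prefix is null.

\begin{lem}\label{null}
Let $\bu,\bv$ be words, and let $i$ be a residue not occurring in $\bv$.
\begin{enumerate}
\item If the last dot of $\bu i$ vanishes, then $\bu ii$ is null.
\item Suppose that $\bu ii$ and $\bu\bv$ are null, and let $\bw=\bu i\bv i$. If exactly one letter of
$\bv$ is adjacent to $i$, then $\bw$ is null. If exactly two are, then the last dot of $\bw$ is an
integral combination of the $y_je_\bw$ with $j<|\bw|$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the word in each conclusion has at most $n$ letters.

(1) Put $k=|\bu|+1$. The idempotent $\epsilon=e_{\bu ii}$ commutes with $\psi_k$ and $y_k\epsilon=0$,
so (R3) gives $\epsilon=\psi_k\epsilon y_{k+1}$. Substituting this into itself gives
$\epsilon=\psi_k^2\epsilon y_{k+1}^2=0$.

(2) Let $a<b$ be the positions of the two displayed letters $i$. For $a\leq g<b$ put
\[
\gamma_g=(\psi_{g-1}\cdots\psi_a)(\psi_{g+1}\cdots\psi_{b-1})e_\bw,\qquad
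\theta_g=\gamma_g^*\psi_g\gamma_g .
\]
The element $\gamma_g$ brings these two strands to positions $g,g+1$, so $\theta_a=\theta_{b-1}=0$ by
hypothesis. For $a<g<b$ we have $\gamma_g=\psi_{g-1}\eta_g$ and $\gamma_{g-1}=\psi_g\eta_g$, where
$\eta_g=(\psi_{g-2}\cdots\psi_a)(\psi_{g+1}\cdots\psi_{b-1})e_\bw$ brings them to positions $g\pm1$.
Therefore
\[
\theta_g-\theta_{g-1}=\eta_g^*(\psi_{g-1}\psi_g\psi_{g-1}-\psi_g\psi_{g-1}\psi_g)\eta_g .
\]
Summing and using (R5), we obtain $\sum\pm\eta_g^*\eta_g=0$, where $g$ runs over the positions of the
letters of $\bv$ adjacent to $i$. If there is one such position, this says $e_\bw=0$. If there are
two, $g<g'$, it says $(y_b-y_{g'})e_\bw=\pm(y_g-y_a)e_\bw$.
\end{proof}

\subsection{The spanning set}
For $n$-element subsets of $\ZZ_{\geq0}$, write $Y<X$ if the least element of the symmetric difference
lies in $Y$. This is the lexicographic order on increasing lists, so it is a well-order. Let $J_X$ be
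the two-sided ideal of $\HH$ generated by the $e_Y$ with $Y<X$.

\begin{thm}\label{key}
Suppose that $e_X\notin J_X$. Then $X\in\PP(n)$, and the following hold in $\HH/J_X$ for every integer
$p\geq0$.
\begin{itemize}
\item[(a)] If $p\geq d$ and $M\subseteq[p-d+1,p-1]$, then $X_{<p-d}\cup M\cup\{p\}$ is null.
\item[(b)] If $p$ is an inner box, then $X_{<p-1}\cup\{p\}$ is null.
\item[(c)] If $p\in X$, then the last dot of $X_{\leq p}$ vanishes.
\end{itemize}
\end{thm}

\begin{proof}
No $X_{\leq p}$ is null. So for $p\in X$, statement (a) implies (P2) and statement (b) implies (P3).
We prove (a), (b), (c) and (P1) by induction on $p$.

\smallskip\noindent\emph{The case $p\leq d$.}
Let $Y\subseteq[0,p]$ be the set in question, and let $[s,p]$ be the longest interval in $Y$ ending at
$p$. Pull the strands of $[s,p]$ to the front. Only distant residues cross, except that $d$ crosses $0$
when $p=d$, $0\in Y$ and $s>0$.

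Outside this exception, the relation $r_{s,p}=0$ shows that the last dot of $Y$ vanishes, and that $Y$
is null if $[s,p]\notin\PP$. This gives (c) and (P1). It gives (a) because there $p=d$ and
$0\notin Y$, and it gives (b) because there $s=p<d$ is inner. The exception arises only in (c). Then
$[s,d]$ is null, so pulling its strands to the front and back gives $(y_{|Y|}-y_1)e_Y=0$, and $y_1=0$.

\smallskip\noindent\emph{The case $p\geq e$.}
Put $q=p-e$, so that $p-d=q+1$, and let $i$ be the common residue of $p$ and $q$. We claim that
\begin{equation}\label{star}
\text{the word of $X_{\leq q}$ followed by $i$ is null.}
\end{equation}
If $q\in X$, this follows from (c) for $q$ and Lemma~\ref{null}(1). If $q\notin X$, every extension of
this word to length $n$ is the word of a set obtained from $X_{<q}\cup\{q\}$ by adjoining integers
greater than $q$, and any such set is less than $X$.

Each of (a), (b), (c) concerns a set $Y=X_{\leq q}\cup M\cup\{p\}$ with $M\subseteq[q+1,p-1]$. The
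residues of $q+1$ and $p-1$ are adjacent to $i$, and those of the integers between them are distant
from $i$. By \eqref{star}, Lemma~\ref{null}(2) applies to $Y$ as soon as $q\in X$ and $X_{<q}\cup M$
is null.

(a) Here $q+1\notin M$. If $p-1\notin M$, move the last letter past $M$ and use \eqref{star}. If
$p-1\in M$, then $X_{<q}\cup M$ is null by (a) for $p-1$. When $q\notin X$ this is a prefix of $Y$, and
when $q\in X$ we apply Lemma~\ref{null}(2).

(b) Here $M=X\cap[q+1,p-2]$. If $q+1\notin M$, use (a). Otherwise $q+1$ is an inner box of $X$. By (b)
for $q+1$, we have $q\in X$, and the prefix $X_{<q}\cup\{q+1\}$ of $X_{<q}\cup M$ is null. Apply
Lemma~\ref{null}(2).

(c) Here $M=X\cap[q+1,p-1]$, which contains $q+1$ by (a). All dots on $Y$ before the last vanish by
induction. If $p-1\notin M$, pull the last strand across $M$ and back; by \eqref{star}, the last dot
equals the dot on the strand of $q+1$. If $p-1\in M$, then (a) for $p-1$ shows that $q\in X$ and that
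$X_{<q}\cup M$ is null. Apply Lemma~\ref{null}(2), now with two adjacent letters.
\end{proof}

\begin{prop}\label{span}
For any choice of signs and reduced expressions, the elements
$\Upsilon^S_{T_\la}(\Upsilon^T_{T_\la})^*$ with $S,T\in\Path(\la)$ and $\la\in\PP(n)$ span $\HH$ over
$\ZZ$.
\end{prop}

\begin{proof}
Every $e_\bi$ is some $e_X$, so it suffices to show that their span contains $\HH e_X\HH$ for all $X$.
By induction it contains $J_X$. We may therefore assume that $e_X\notin J_X$, so that $X=\la\in\PP(n)$.
Using $*$, it remains to prove that the $\Upsilon^S_{T_\la}$ span $(\HH/J_\la)e_\la$.

We use induction on the number of crossings. By straightening and Theorem~\ref{key}(c), we need only
consider $\psi_we_\la$, for one reduced expression of our choice for each $w$. Let $w$ rearrange $T_\la$
into the list $S$. If $S$ is a path, we are done. If not, some box $p$ precedes a box $a$ in $S$, where
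either $a=p-d$, or $p$ is inner and $a=p-1$. Split $\la\cap[a+1,p-1]$ into the set $M$ of boxes which
precede $p$ in $S$ and the set $M'$ of those which follow it. Consider the list
\[
G=(\la_{<a},\ M,\ p,\ a,\ M',\ \la_{>p}),
\]
with each set in increasing order. In $S$, all of $M\cup\{p\}$ precedes all of $\{a\}\cup M'$. So every
inversion of $G$ is an inversion of $S$, and $w$ has a reduced expression passing through $G$. But $G$
is null by Theorem~\ref{key}(a) or (b). Hence $\psi_we_\la=0$ for this expression.
\end{proof}

\section{Light leaves in a seminormal representation}\label{sec2}

We now represent a deformation of $\HH$ by matrices and compute the leading entry of each light leaf.

\subsection{Degrees and reduced paths}
Let $f(k)$ be the sum of the first $k$ terms of the sequence $1,-2,1$, so that $f$ takes the values
$0,1,-1,0$ at $k=0,1,2,3$.

\begin{defn}\label{degree}
Let $b$ be a box of a path $S$, and let $a>b$ be any box with $a\equiv b$. Let $k_S(b,a)$ be the number
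of boxes among $a-d,a,a+d$ that occur in $S$ before $b$, and put
\[
\deg_S(b,a)=f(k_S(b,a)),\qquad \deg S=\sum_{(b,a)}\deg_S(b,a).
\]
The path $S$ is \emph{reduced} if every $\deg_S(b,a)$ is zero.
\end{defn}

Initial segments of reduced paths are reduced. The path $T_\la$ is reduced, since $a-d>b$.

\begin{rmk}
This is the definition of \cite[\S2.2]{BCHM} in our coordinates. There a shape is viewed as its vector
of column lengths. A step has degree $+1$ at a wall which it leaves towards the side of the origin, and
$-1$ at a wall which it reaches from the other side. A path is reduced if neither happens, at a wall of
any colour. The walls are the hyperplanes whose reflections preserve residue sequences, namely those on
which the first empty boxes $x,x'$ of two columns differ by a fixed multiple of $e$. At the origin
$|x'-x|<e$. Adding $b=x$ lowers $x'-x$ by $d$, so only walls with $x'-x>0$ contribute. The step leaves
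such a wall when $k_S(b,a)=1$ for $a=x'$, and reaches one when $k_S(b,a)=2$ for $a=x'-d$.
\end{rmk}

\begin{lem}\label{dominance}
Let $P\in\Path(\la)$ be reduced, and let $U\in\Path(\nu)$ have the same word. Then $U=P$ or
$\nu\succ\la$.
\end{lem}

\begin{proof}
For $q\in\ZZ$ put $N_q(\mu)=|\mu\cap\{q,q+e,q+2e,\dots\}|$. We show by induction on the length that
$N_q(\nu)\leq N_q(\la)$ for all $q$, and that $\nu=\la$ forces $U=P$. The lemma follows on taking $q$
to be the largest element of the symmetric difference.

Let $b$ and $a$ be the last boxes of $P$ and $U$, so that $a\equiv b$. By induction
$N_q(\nu\setminus a)\leq N_q(\la\setminus b)$. This gives the required inequality unless $q\equiv b$
and $q>b$. In that case $q>d$ and $q-d\not\equiv b$, so
\[
N_q(\nu)\leq N_{q-d}(\nu)\leq N_{q-d}(\la)=N_q(\la).
\]
The first inequality is (P2). The equality holds because $k_P(b,x)\neq1$ for all boxes $x>b$ with
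$x\equiv b$, so that $x-d\in\la$ implies $x\in\la$.

Now let $\nu=\la$. The inequality $N_b(\la\setminus a)\leq N_b(\la\setminus b)$ gives $a\geq b$. Since
$a+d\notin\la$, having $a>b$ would give $k_P(b,a)=2$. Hence $a=b$, and $U=P$ by induction.
\end{proof}

\subsection{The seminormal representation}
The following construction is of the kind studied in \cite{HM2,EM}. Give the box $b$ in row $r$ and
column $c$ of component $m$ the \emph{content} $z_b=2nm+c-r$. For boxes $a,b$ of different contents,
put $\alpha_{ab}=(z_b-z_a)^{-1}$ if $a\equiv b$, and $\alpha_{ab}=0$ otherwise. Choose
$\beta_{ab}=\beta_{ba}\in\CC$ with
\begin{equation}\label{beta}
\beta_{ab}^2=\begin{cases}-(z_b-z_a)^{-2}&\text{if }b\equiv a,\\
z_b-z_a-1&\text{if }b\equiv a+1,\\ 1&\text{if the residues are distant.}\end{cases}
\end{equation}

In a path of length at most $n$, boxes of equal content lie on one diagonal of one component, so at
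least two other boxes come between them. Let $a,b$ occupy positions $k,k+1$ of a path $T$, and let
$s_kT$ be the list with these two exchanged. If $a$ and $b$ share an edge, then $\beta_{ab}=0$.
Otherwise $s_kT$ is a path, and $a,b$ are both removable from the shape of $T_{\leq k+1}$, so
$|z_a-z_b|\geq2$. Thus
\begin{equation}\label{nonzero}
\beta_{ab}\neq0\iff s_kT\text{ is a path}.
\end{equation}
Let $V_\la$ be the complex vector space with basis $\{v_T\mid T\in\Path(\la)\}$. Let $\hat e_\bi$
project onto the span of the $v_T$ with word $\bi$, and for $T=(b_1,\dots,b_n)$ set
\[
\hat y_kv_T=z_{b_k}v_T,\qquad
\hat\psi_kv_T=\alpha_{b_kb_{k+1}}v_T+\beta_{b_kb_{k+1}}v_{s_kT}.
\]
These matrices are symmetric. For a signed monomial $x$, regarded as a formal product of generators, we
write $\hat x$ for the corresponding element of $\prod_{\la\in\PP(n)}\End(V_\la)$. Let $E$ be the
$\ZZ$-span of all the $\hat x$, and $E_{\leq r}$ the $\ZZ$-span of those with $\deg x\leq r$.

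\begin{prop}\label{seminormal}
The $E_{\leq r}$ form a ring filtration of $E$ with $E_{\leq r}=0$ for $r\ll0$. Sending each generator
to the class of its operator defines a surjection of graded rings
$\HH\to\gr E=\bigoplus_rE_{\leq r}/E_{\leq r-1}$.
\end{prop}

\begin{proof}
The operators satisfy (R1)--(R3) by inspection. Let $a,b$ occupy positions $k,k+1$ of $T$. Then
$\hat\psi_k^2v_T=(\alpha_{ab}^2+\beta_{ab}^2)v_T$. So (R4) holds, except that $\pm(y_{k+1}-y_k)$ becomes
$\pm(\hat y_{k+1}-\hat y_k)-1$, which differs by a term of lower degree.

For (R5), let $c$ occupy position $k+2$ and index vectors by the order of $a,b,c$. Expanding gives
\begin{align*}
(\hat\psi_k\hat\psi_{k+1}\hat\psi_k-\hat\psi_{k+1}\hat\psi_k\hat\psi_{k+1})v_{abc}
&=Av_{abc}+B(\beta_{ab}v_{bac}-\beta_{bc}v_{acb}),\\
A&=\alpha_{ab}\alpha_{bc}(\alpha_{ab}-\alpha_{bc})+\alpha_{ac}(\beta_{ab}^2-\beta_{bc}^2),\\
B&=\alpha_{ab}\alpha_{bc}-\alpha_{ac}(\alpha_{ab}+\alpha_{bc}).
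\end{align*}
If $a\equiv b\equiv c$, then $B=0$ by partial fractions and $A=(\alpha_{ab}-\alpha_{bc})B=0$. Otherwise
at most one of the three $\alpha$'s is non-zero, so $B=0$ and
$A=\alpha_{ac}(\beta_{ab}^2-\beta_{bc}^2)$. This is $\pm1$ if $c\equiv a$ and $b\equiv a\pm1$, and is
zero otherwise. So (R5) holds.

By (R1) we have a ring filtration. Straightening applies to the operators and does not raise degrees,
so $E_{\leq r}=0$ for $r<-n(n-1)$.

Finally, suppose that the word of a path begins with $(s,\dots,t)$, where $0\leq s\leq t\leq d$. Then
the path begins with the boxes $s,\dots,t$. Indeed, a box following $s,\dots,u-1$ is less than $u+e$ by
(P2), so it equals $u$ if it is congruent to $u$. Hence $\hat e_{[s,t]}=0$ if $[s,t]\notin\PP$, and
otherwise $\hat y_{t-s+1}\hat e_{[s,t]}=z_t\hat e_{[s,t]}\in E_{\leq0}$. So every $r_{s,t}$ vanishes in
$\gr E$.
\end{proof}

\subsection{Leading terms of branching coefficients}
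Write $P\boxtimes b$ for the list $P$ followed by the box $b$.

\begin{defn}[{\cite[\S2.3]{BCHM}}]
A \emph{reduced path vector} for $S=(b_1,\dots,b_n)$ is a sequence $\underline P_S=(P_0,\dots,P_n)$ of
reduced paths such that $P_k$ has the same shape as $S_{\leq k}$. The associated \emph{light leaf} is
\[
L_S=\Upsilon^S_{\underline P_S}
=\Upsilon^{P_0\boxtimes b_1}_{P_1}\,\Upsilon^{P_1\boxtimes b_2}_{P_2}\cdots
\Upsilon^{P_{n-1}\boxtimes b_n}_{P_n},
\]
where the $k$th factor, or \emph{branching coefficient}, acts on the first $k$ strands. We put
$\Upsilon_S^{\underline P_S}=L_S^*$.
\end{defn}

In the products below, factors with exponent zero are omitted. For paths shorter than $n$ we use the
same contents and the same formulas for the operators.

\begin{lem}\label{onestep}
Let $P$ and $Q$ be reduced paths such that $S=P\boxtimes b$ is a path of the same shape as $Q$. Then
$\deg\Upsilon^S_Q=\sum_a\deg_S(b,a)$. The coefficient of $v_S$ in $\hat\Upsilon^S_Qv_Q$ is non-zero and
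has absolute value $\prod_a|z_a-z_b|^{\deg_S(b,a)/2}$.
\end{lem}

\begin{proof}
A reduced expression crosses each pair of boxes ordered differently in $S$ and $Q$ once, and crosses no
other pair. In particular all intermediate lists are paths. No proper subexpression takes $Q$ to $S$.
So the coefficient is $\pm\prod\beta_{xx'}$, taken over the crossed pairs $x<x'$, and it is non-zero by
\eqref{nonzero}.

A crossed pair with distant residues has degree $0$ and $|\beta_{xx'}|=1$. For any other crossed pair
there is a unique box $a\equiv x$ with $x'\in\{a-d,a,a+d\}$. We have $a>x$, because $x$ never crosses
$x+d$. In the three cases the crossing has degree $g=1,-2,1$ respectively. As $z_{a\mp d}=z_a\pm1$,
formula \eqref{beta} gives
\[
|\beta_{xx'}|=|z_a-z_x|^{g/2}
\]
in each case. It therefore suffices to add up the degrees of the crossings belonging to each $(x,a)$.

In any path, the boxes among $a-d,a,a+d$ that precede $x$ form an initial segment of this triple. So the
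total is $f(k')-f(k)$, where $k\leq k'$ are the numbers $k_S(x,a)$ and $k_Q(x,a)$ in increasing order.
If $x\neq b$, both terms vanish because $P$ and $Q$ are reduced. If $x=b$, then $k'=k_S(b,a)$ because
$b$ comes last in $S$, and the total is $\deg_S(b,a)$.
\end{proof}

For paths of equal length, write $U\succ S$ if the shape of $U_{\leq k}$ is greater under $\succ$ than
that of $S_{\leq k}$, for the largest $k$ at which these shapes differ. This is a total order. Put
\[
\omega(S)=\prod_{(b,a)}|z_a-z_b|^{\deg_S(b,a)/2},
\]
a number which does not involve any reduced path vector.

\begin{prop}\label{triangular}
We have $\deg L_S=\deg S$ and
\[
\hat L_Sv_{P_n}\in\kappa_Sv_S+\sum_{U\succ S}\CC v_U,\qquad\text{where }|\kappa_S|=\omega(S)\neq0 .
\]
\end{prop}

\begin{proof}
We use induction on the length. Write $S=S'\boxtimes b$ and $L_S=L_{S'}D$, where
$D=\Upsilon^{P_{n-1}\boxtimes b}_{P_n}$. The numbers $\deg_S(b,a)$ are unchanged if $S'$ is replaced by
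$P_{n-1}$, so the degree formula follows from Lemma~\ref{onestep}.

Every path $U$ occurring in $\hat Dv_{P_n}$ has the same shape and word as $P_{n-1}\boxtimes b$. By
Lemma~\ref{dominance}, either $U=P_{n-1}\boxtimes b$, or the shape of $U_{\leq n-1}$ is greater than that
of $S'$. The operator $\hat L_{S'}$ only rearranges the first $n-1$ boxes. So terms of the second kind
contribute only paths greater than $S$. For the remaining term, apply Lemma~\ref{onestep} and the
inductive hypothesis.
\end{proof}

\begin{eg}
In Example~\ref{running}, let $S=(0,1,4,5,8,9,2)$ and take every $P_k$ increasing. The only non-zero
local degree is $\deg_S(2,12)=1$, so $\omega(S)^2=|z_{12}-z_2|=5$. The light leaf crosses the box $2$
with $4,5,8,9$. Only the crossing with $8$ is not distant, and $\beta_{2,8}^2=z_8-z_2-1=-5$.
\end{eg}

\subsection{The basis theorem}
Recall from \cite{GL,HM1} what has to be shown. The $c_{ST}=L_SL_T^*$ must form a basis, with
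$c_{ST}^*=c_{TS}$ and $\deg c_{ST}=\deg S+\deg T$. Moreover, for $S,T\in\Path(\la)$ and any $x$, the
product $xc_{ST}$ must be congruent to $\sum_Ur_Uc_{UT}$ modulo basis elements of shapes $\nu\succ\la$,
with coefficients $r_U$ independent of $T$. The condition on $*$ is clear, and the degrees are given by
Proposition~\ref{triangular}.

\begin{proof}[Proof of Theorem A]
\emph{The determinant.} Let $S,T\in\Path(\la)$ and put $u_S=\hat L_Sv_{Q_\la}$. We have
$\hat c_{ST}=\hat L_S\hat e_{Q_\la}\hat L_T^{\,t}$, where $t$ denotes the transpose. By
Lemma~\ref{dominance}, $\hat e_{Q_\la}$ kills $V_\nu$ for $\nu\prec\la$, and acts on $V_\la$ as
$v_{Q_\la}v_{Q_\la}^t$. Hence
\begin{equation}\label{rankone}
\hat c_{ST}=0\ \text{ on $V_\nu$ for $\nu\prec\la$},\qquad \hat c_{ST}=u_Su_T^t\ \text{ on }V_\la .
\end{equation}
By Proposition~\ref{triangular}, $\hat c_{ST}$ is $\kappa_S\kappa_Tv_Sv_T^t$ plus a combination of other
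matrix units $v_Uv_W^t$ with $U\succeq S$ and $W\succeq T$. So the $\hat c_{ST}$ form a $\CC$-basis of
$\prod_\la\End(V_\la)$, and their determinant with respect to the matrix units has absolute value
\begin{equation}\label{det}
\prod_{\la\in\PP(n)}\ \prod_{S,T\in\Path(\la)}\omega(S)\,\omega(T).
\end{equation}
This number is the same for all choices of reduced paths and reduced path vectors.

\smallskip\noindent\emph{One basis.} Let $c^\circ_{ST}$ be the elements obtained when every reduced path
is chosen to be increasing. The $k$th factor of $L_S$ then crosses $b_k$ with the larger boxes among
$b_1,\dots,b_{k-1}$. No pair is crossed twice, so $L_S$ is a choice of $\Upsilon^S_{T_\la}$. By
Proposition~\ref{span} the $c^\circ_{ST}$ span $\HH$. By Proposition~\ref{seminormal} and induction on
$r$, the $\hat c^\circ_{ST}$ with $\deg S+\deg T\leq r$ span $E_{\leq r}$. They are independent, so they
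form a $\ZZ$-basis of $E_{\leq r}$. Thus $\HH\to\gr E$ takes a spanning family to a basis, and is an
isomorphism.

\smallskip\noindent\emph{All bases.} For arbitrary choices the $\hat c_{ST}$ lie in $E$, so they are
obtained from the $\hat c^\circ_{ST}$ by an integer matrix. By \eqref{det} this matrix has determinant
$\pm1$. Hence the $\hat c_{ST}$ form a $\ZZ$-basis of $E$. Those with $\deg S+\deg T\leq r$ span a direct
summand of $E$ which lies in $E_{\leq r}$ and has the same rank, so they span $E_{\leq r}$. Therefore the
$c_{ST}$ form a $\ZZ$-basis of $\gr E=\HH$.

\smallskip\noindent\emph{Cellularity.} Let $x$ be a monomial. The $u_U$ with $U\in\Path(\la)$ form a basis
of $V_\la$, so $\hat xu_S=\sum_Ur_Uu_U$ for some $r_U\in\CC$ which do not involve $T$. By \eqref{rankone},
\[
\hat x\hat c_{ST}-\sum_Ur_U\hat c_{UT}\in\prod_{\nu\succ\la}\End(V_\nu).
\]
By \eqref{rankone} and a dimension count, the right-hand side is spanned by the basis elements of shapes
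$\nu\succ\la$. We have thus expanded $\hat x\hat c_{ST}$ in our basis. By the previous step the
coefficients are integers, and only terms of degree at most $\deg x+\deg S+\deg T$ occur. Passing to
$\gr E$ gives
\[
xc_{ST}=\sum_{\deg U=\deg x+\deg S}r_Uc_{UT}+(\text{terms of shapes }\nu\succ\la),
\]
as required. All of this is preserved by extension of scalars.

Finally, $c^\circ_{T_\la T_\la}=e_\la$ is an idempotent. So, over a field, the bilinear form on every cell
module of the basis $\{c^\circ_{ST}\}$ is non-zero. A cellular algebra with this property is
quasi-hereditary \cite[Remark 3.10]{GL}.
\end{proof}

\end{document}
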